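\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\bf THE MULTIPLIERS OF ITERATED POLYNOMIALS\\ AND NORMAL FAMILIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Using trace formulas and Koebe's distortion theorem, we prove that for every polynomial $p$ of degree $d\ge2$ and every $n\ge2$ the iterate $p^n$ has a fixed point with multiplier of modulus at least $2^n$. Together with the five islands theorem this gives a sharp normality criterion. Both statements were conjectured by Bergweiler. His third conjecture, with $d^n$ in place of $2^n$, is false whenever $d$ and $n$ are odd. For fixed $d$ and large $n$ it is true in all other cases, and in the odd case it fails by an amount of exact order $n/d^n$.
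\end{quote}

\section{Introduction}

Let $f$ be holomorphic in a domain $\Omega\subseteq\C$. The iterate $f^n$ is defined at those $z$ for which $z,f(z),\dots,f^{n-1}(z)$ lie in $\Omega$. If $f^n(\xi)=\xi$, then $(f^n)'(\xi)$ is the multiplier of $\xi$ as a fixed point of $f^n$. We study how small the largest of these multipliers can be.

\head{Notation}
An exponent on a function symbol denotes an iterate, and powers are written as $f(z)^2$. Conjugacies are affine. A polynomial of degree $d$ is \emph{normalized} if it has the form $z^d+a_{d-2}z^{d-2}+\dots+a_0$. Every polynomial of degree $d\ge2$ is conjugate to a normalized one. We write $B(a,r)$ for an open disc and $T_d$ for the Chebyshev polynomial with $T_d(\cos\theta)=\cos d\theta$.

Let $g$ be entire. A statement holds \emph{for all $f$ near $g$} if there are $r,\varepsilon>0$ such that it holds for each holomorphic $f$ whose domain contains $\overline B(0,r)$ and which satisfies $|f-g|<\varepsilon$ on that disc.

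\head{Definition 1.1}
For $n\ge1$ and $d\ge2$ let
\[
M_n(f):=\sup\{|(f^n)'(\xi)|:f^n(\xi)=\xi\},\qquad
m(d,n):=\inf\{M_n(p):\deg p=d\},
\]
where $\sup\emptyset:=0$ and $p$ runs through polynomials.

\medskip
Answering a question of Yang Lo \cite[Problem 8]{Yang}, Ess\'en and Wu \cite{EW} showed that a family is normal if each member $f$ satisfies $M_n(f)\le1$ for some $n\ge2$. For fixed $n$, Bergweiler \cite{B05} replaced $1$ by some constant $K_n>1$. In \cite{B10} he made three conjectures, each for all $n\ge2$.
\begin{itemize}
\item[(A)] For $\varepsilon>0$, the functions holomorphic in $\Omega$ with $M_n(f)\le2^n-\varepsilon$ form a normal family.
\item[(B)] $m(d,n)\ge2^n$ for all $d\ge2$.
\item[(C)] $m(d,n)=d^n$ for all $d\ge2$.
\end{itemize}
He proved that (A) and (B) are equivalent and that they hold for $n=2$. Conjecture (C) was posed again in \cite[Problem 3]{BL}. It asks for a version with prescribed period of a theorem of Eremenko and Levin, quoted below as Theorem 4.1\,(a).

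We prove (B) in Theorem 7.1, and (A), with $n$ allowed to depend on $f$, in Theorem 7.2. Theorem 7.3 disproves (C) and determines exactly when it holds for fixed $d$ and large $n$.

\head{Proposition 1.2} (Properties of $M_n$) {\it
\begin{itemize}
\item[\rm(a)] $M_n$ is invariant under conjugacy, and $M_n(z^d)=d^n$.
\item[\rm(b)] $M_{kn}(f)\ge M_n(f)^k$ for all $k\ge1$.
\item[\rm(c)] If $g$ is entire and $M_n(g)>L\ge1$, then $M_n(f)>L$ for all $f$ near $g$.
\item[\rm(d)] For a polynomial $p$ of degree at least $2$, the list of zeros of $p^n(z)-z$, repeated according to multiplicity, splits into cycles of $p$ whose lengths divide $n$.
\end{itemize}}

\pf
(a) and (b) follow from the chain rule, and (c) from Hurwitz's theorem. For (d), note that a multiple zero has multiplier $1$. Then $p$ is locally injective along its cycle and conjugates the germs of $p^n$ there. So the multiplicity is constant along each cycle. \eop

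\section{Trace formulas and polynomials of low degree}

\head{Notation}
Let $p$ be monic of degree $d\ge2$. For $k\ge0$ and a polynomial $\phi$ put
\[
L_k\phi(w):=\sum_{p(z)=w}p'(z)^k\phi(z),
\]
counting multiplicities. This is a polynomial in $w$ of degree at most $(k(d-1)+\deg\phi)/d$. So $L_k$ preserves the space of polynomials of degree less than $k$. Let $A_k$ be its restriction to that space.

\medskip
The first formula of the next lemma is due to Eremenko and Levin \cite[Lemma 1]{EL}.

\head{Lemma 2.1} {\it Let $D=d^n$, and let $\lambda_1,\dots,\lambda_D$ be the values of $(p^n)'$ at the zeros of $p^n(z)-z$. Then
\[
\sum_i\lambda_i=D^2-D+\tr A_1^n,\qquad
\sum_i\lambda_i^2=D^3-D^2+\tr A_2^n-\tr A_1^n .
\]}

\pf
By the chain rule, the operator belonging to $p^n$ is $L_k^n$. So we may take $n=1$, and by continuity we may assume that no $\lambda_i$ equals $1$. Integration over a large circle gives
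\[
\sum_i\frac{\lambda_i^{k+1}}{\lambda_i-1}
=\frac1{2\pi i}\oint\frac{p'(z)^{k+1}}{p(z)-z}\,dz
=\sum_{m\ge0}\frac1{2\pi i}\oint\frac{z^mp'(z)^{k+1}}{p(z)^{m+1}}\,dz .
\]
The $m$-th integrand has degree $(k-m)(d-1)-1$. Hence the $m$-th term vanishes for $m>k$ and equals $d^{k+1}$ for $m=k$. For $m<k$, the substitution $w=p(z)$ shows that it is the coefficient of $w^m$ in $L_k(z^m)$. The sum is therefore $d^{k+1}+\tr A_k$, where $\tr A_0=0$. Subtracting the identities for consecutive $k\in\{0,1,2\}$ gives the claim. \eop

We also need the index formula $\sum_i1/(\lambda_i-1)=0$, valid if no $\lambda_i$ equals $1$. It comes from integrating $1/(p^n(z)-z)$ over a large circle.

\head{Proposition 2.2} {\it Let $p(z)=z^2+b$ with $b\ne0$. Then $M_n(p)>2^n$ for all $n\ge3$.}

\pf
Let $D=2^n\ge8$ and assume $|\lambda_i|\le D$ for all $i$. We have $A_1=0$, $L_21=8(w-b)$ and $L_2z=0$. So $\tr A_2^n=(-8b)^n$, and Lemma 2.1 gives
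\[
\sum_i(D-\lambda_i)=D,\qquad \sum_i(D-\lambda_i)^2=D^2+(-8b)^n .
\]
By the index formula we may assume $\re\lambda_1\le1$. Then
\[
\sum_{i>1}(D-\re\lambda_i)=\re\lambda_1\le1,
\]
and all terms are non-negative. Thus $\re\lambda_i\ge D-1$ for $i>1$. In particular the value $\lambda_1$ occurs only once in the list, so it belongs to a simple fixed point of $p$.

Let $\mu$ be the multiplier of this fixed point, so that $\lambda_1=\mu^n$. The other fixed point of $p$ has multiplier $2-\mu$, and $4b=\mu(2-\mu)$. Hence
\[
|8b|^n=D\,|\lambda_1|\,|2-\mu|^n\ge D(D-1)|\lambda_1|\ge7D|\lambda_1| .
\]
On the other hand, $|\lambda_i|\le D$ implies $|D-\lambda_i|^2\le2D(D-\re\lambda_i)$. Therefore
\[
|8b|^n=\Big|\lambda_1^2-2D\lambda_1+\sum_{i>1}(D-\lambda_i)^2\Big|\le5D|\lambda_1| .
\]
It follows that $\lambda_1=0$ and $b=0$, a contradiction. \eop

\head{Proposition 2.3} {\it Let $p(z)=z^3+az+b$. Then $M_n(p)>2^n$ for all $n\ge3$, and $M_n(p)\ge3^n$ for all even $n$.}

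\pf
Here $A_1$ is multiplication by $-3a$. Let $\mu_1,\mu_2,\mu_3$ be the multipliers of the fixed points of $p$, and put $\nu_i=\mu_i-1$. Lemma 2.1 gives $\sum\nu_i=3-3a$. The index formula and continuity give $\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3=0$. So $2-2a$ is a critical point of $\prod(t-\nu_i)$. By the Gauss--Lucas theorem, $3-2a$ lies in the convex hull of the $\mu_i$. Thus
\[
|3-2a|\le M_1(p).
\]
Assume $M_n(p)\le2^n$ with $n\ge3$. Then $M_1(p)\le2$, so $|a|\le5/2$. Lemma 2.1 now gives the contradiction
\[
M_n(p)\ge|3^n-1+(-a)^n|\ge3^n-1-(5/2)^n>2^n .
\]
The last inequality holds because $(1/3)^n+(5/6)^n+(2/3)^n<1$ for $n\ge3$.

Next assume $M_2(p)<9$. Then $|3-2a|<3$, so $\re a>0$. We have $\sum\mu_i^2=18-24a+9a^2$, while the nine multipliers of $p^2$ add up to $72+9a^2$. The six remaining ones thus add up to $54+24a$, and one of them has real part greater than $9$. This is a contradiction. Proposition 1.2\,(b) extends the bound to all even $n$. \eop

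\section{Critical points and the Koebe distortion theorem}

\head{Notation}
Let $p$ be normalized of degree $d\ge2$, with critical points $\gamma_1,\dots,\gamma_{d-1}$, repeated according to multiplicity. Let $G(z)=\lim d^{-k}\log^+|p^k(z)|$ be its Green function, so that $G\circ p=dG$. Put
\[
\rho:=\max_j e^{G(\gamma_j)}\ge1,\qquad E:=\{z:G(z)\le\log\rho\}.
\]
The set $E$ contains all critical points and all periodic points. The B\"ottcher function $\varphi(z)=z+O(1/z)$ maps $\C\setminus E$ conformally onto $\{|w|>\rho\}$, and $|\varphi|=e^G$ \cite[\S9]{Milnor}.

\medskip
Part (c) of the following lemma is a Markov inequality of the kind proved by Pommerenke \cite{Pom59}.

\head{Lemma 3.1} {\it
\begin{itemize}
\item[\rm(a)] $E\subseteq\overline B(0,2\rho)$.
\item[\rm(b)] If $a\in E$, $z\notin E$ and $t=e^{G(z)}$, then $t(1-\rho/t)^2\le|z-a|\le t(1+\rho/t)^2$.
\item[\rm(c)] If $G(\xi)=0$, then $|p'(\xi)|\le\frac52d^2\rho^{d-1}$.
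\end{itemize}}

\pf
For $a\in E$, the function
\[
\zeta\mapsto\frac{\rho}{\varphi^{-1}(\rho/\zeta)-a}=\zeta+\frac a\rho\,\zeta^2+\cdots
\]
is univalent in the unit disc. Bieberbach's inequality gives (a), and Koebe's growth estimate gives (b) \cite[Chapter 1]{Pom75}.

For (c) let $s=4\rho\sinh^2(1/d)$. The lower bound in (b) shows that $G\le\log\rho+2/d$ on $B(\xi,s)$. Hence $e^{G(p(z))}\le\rho^de^2$ on this disc. By (a) and the upper bound in (b),
\[
|p(z)-p(\xi)|\le\rho^d(e^2+2+e^{-2})=4\rho^d\cosh^2 1\qquad\text{for }z\in B(\xi,s).
\]
Cauchy's estimate gives $|p'(\xi)|\le d^2\rho^{d-1}\cosh^2 1$, and $\cosh^2 1<5/2$. \eop

The product of the multipliers of $p^n$ can be expressed through the values of $p^n(z)-z$ at the critical points. This is the basis of the known approximations of the Lyapunov exponent by multipliers; see \cite{GOV}. The product may vanish, so we discard one cycle for each critical point.

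\head{Proposition 3.2} {\it Let $n\ge3$, $D=d^n$ and $M=M_n(p)$. If $M\le D$, then
\[
\rho^{\,D-1-n(d-1)^2}\le C_{d,n}\Big(\frac MD\Big)^{D/n-(d-1)},
\]
where $C_{d,n}:=2\big(d^n\,4^{d-2}\,(5d/2)^{n-1}\big)^{d-1}$.}

\pf
Write $R(z)=p^n(z)-z=\prod_{i=1}^D(z-\xi_i)$. Since $(p^n)'(\gamma_j)=0$, we have
\[
\sum_{i=1}^D\prod_{l\ne i}(\gamma_j-\xi_l)=R'(\gamma_j)=-1 .
\]
So for each $j$ there is an index $i(j)$ with
\[
N_j:=\prod_{l\ne i(j)}|\gamma_j-\xi_l|\ge\frac1D .
\]
Assume $G(\gamma_1)=\log\rho$ and put $x=\rho^{D-1}$. We claim that $N_1\ge x/(2D)$. This is clear if $x\le2$. If $x>2$, Lemma 3.1\,(b) with $z=p^n(\gamma_1)$ and $a=\gamma_1$ gives
\[
|R(\gamma_1)|\ge\rho^D(1-1/x)^2\ge\rho x/4 .
\]
As $|\gamma_1-\xi_{i(1)}|\le4\rho$ and $D\ge8$, we obtain $N_1\ge x/16\ge x/(2D)$. Consequently
\begin{equation}\tag{3.1}
\frac{\rho^{D-1}}{2D^{d-1}}\le\prod_jN_j=\prod_{i=1}^DB_i,
\qquad B_i:=\prod_{j:\,i(j)\ne i}|\xi_i-\gamma_j| .
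\end{equation}
Call the indices $i(j)$ \emph{marked}. For unmarked $i$ we have $B_i=|p'(\xi_i)|/d$. Split the list $\xi_1,\dots,\xi_D$ into cycles as in Proposition 1.2\,(d). There are three kinds of indices.
\begin{itemize}
\item At most $d-1$ indices are marked. For them, $B_i\le(4\rho)^{d-2}$ by Lemma 3.1\,(a).
\item At most $(n-1)(d-1)$ unmarked indices lie in a cycle that contains a marked one. For them, $B_i\le\frac52d\rho^{d-1}$ by Lemma 3.1\,(c).
\item The remaining indices, at least $D-n(d-1)$ in number, form complete cycles. The product of the $B_i$ over such a cycle of length $l$ is at most $(M/D)^{l/n}$.
\end{itemize}
Insert these bounds in (3.1). Since $M\le D$ and $(d-1)(d-2)+(n-1)(d-1)^2\le n(d-1)^2$, the claim follows. \eop

\head{Corollary 3.3} {\it If $d\ge4$ and $n\ge3$, then $M_n(p)>2^n$.}

\pf
Put $\sigma=1+d+\dots+d^{n-1}$, so that $D-1=(d-1)\sigma$. Since $1+d+d^2\ge3(d-1)$, we have $\sigma\ge n(d-1)$. So the exponent of $\rho$ in Proposition 3.2 is non-negative. If $M_n(p)\le2^n$, then
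\[
(d/2)^{D-n(d-1)}\le C_{d,n}.
\]
For $d\ge4$ we have $d/2\ge d^{1/2}\ge2$ and $5d/2\le d^{5/3}$. Taking logarithms to base $d$ gives
\[
\tfrac12\big(D-n(d-1)\big)\le\tfrac12+(d-1)\big(n+d-2+\tfrac53(n-1)\big),
\]
that is, $\sigma\le2d+(19n-22)/3$. For $n=3$ this reads $d^2-d\le32/3$, which is false. Raising $n$ by one adds at least $64$ to the left side and $19/3$ to the right side. So the inequality is false for all $n\ge3$. \eop

For periods $1$ and $2$, Huguin \cite{Huguin} has shown that bounded multipliers confine $p$ to a compact set. We need a statement of this type that is uniform in $n$.

\head{Corollary 3.4} {\it For each $d\ge2$ there are $n_1$ and a compact set $\mathcal K$ of normalized polynomials of degree $d$ such that $M_n(p)>d^n$ for all $n\ge n_1$ and all normalized $p\notin\mathcal K$ of degree $d$.}

\pf
For fixed $d$ we have $\log C_{d,n}=O(n)$. By Proposition 3.2, for large $n$ the inequality $M_n(p)\le d^n$ forces $\rho\le2$. Then all critical points and fixed points of $p$ lie in $\overline B(0,4)$. This bounds the coefficients of $p'$, and then those of $p$. \eop

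\section{Homoclinic points}

In this section one cycle with a large multiplier is used to produce such cycles for all large $n$, in a way that persists under perturbation. The starting cycle comes from the following results.

\head{Theorem 4.1} {\it
\begin{itemize}
\item[\rm(a)] {\rm(Eremenko and Levin \cite[Theorem 3]{EL})} If a polynomial $p$ of degree $d\ge2$ is not conjugate to $z^d$, then $M_n(p)>d^n$ for some $n$.
\item[\rm(b)] {\rm(Bergweiler \cite[Theorem 1.2]{B05})} If $g$ is a transcendental entire function and $n\ge2$, then $g^n$ has a sequence of fixed points whose multipliers tend to $\infty$.
\end{itemize}}

We also use a consequence of Nevanlinna's second main theorem \cite[Chapter 2]{Hayman}. For a transcendental entire function, at most two values in $\C$ have only finitely many simple preimages. We call these values \emph{exceptional}.

\head{Notation}
For a repelling periodic point $\xi$ of an entire function $g$ let
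\[
\Sigma(\xi):=\{z:\ g^i(z)=\xi\text{ and }(g^i)'(z)\ne0\text{ for some }i\ge0\}.
\]
This set contains the cycle of $\xi$. The next proof is the classical construction of periodic points from a homoclinic orbit.

\head{Lemma 4.2} {\it Let $g$ be entire and not affine, let $\xi$ have exact period $m$, and let $|(g^m)'(\xi)|>L^m$ with $L\ge1$. Suppose that $m=1$ or that $\Sigma(\xi)$ is infinite. Then there is an $n_0$ such that all $f$ near $g$ satisfy $M_n(f)>L^n$ for every $n\ge n_0$.}

\pf
For $m=1$ use Proposition 1.2\,(b) and (c). So let $\Sigma(\xi)$ be infinite, and put $\lambda=(g^m)'(\xi)$. Let $\Phi$ be the Poincar\'e function at $\xi$. It is the transcendental entire function with $\Phi(0)=\xi$, $\Phi'(0)=1$ and $g^m(\Phi(\zeta))=\Phi(\lambda\zeta)$.

Choose $y\in\Sigma(\xi)$ which is not exceptional for any of the functions $g^j\circ\Phi$, $0\le j<m$. Let $g^i(y)=\xi$ with $(g^i)'(y)\ne0$, and let $\zeta_j$ be a simple preimage of $y$ under $g^j\circ\Phi$. For $l\ge1$ put $z_j=\Phi(\lambda^{-l}\zeta_j)$ and $N_j=lm+j+i$. Then
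\[
g^{N_j}(z_j)=\xi,\qquad (g^{N_j})'(z_j)\ne0,
\]
and the $N_j$ represent all residues modulo $m$.

Take $L_1>L$ with $L_1^m<|\lambda|$. Choose $r>0$ such that the branch $\phi$ of $g^{-m}$ fixing $\xi$ exists on $B(\xi,2r)$ and satisfies $|\phi'|<L_1^{-m}$ there. Fix $l$ so large that all $z_j$ lie in $B(\xi,r/2)$. Then choose $r'<r$ such that the branches $\psi_j$ of $g^{-N_j}$ with $\psi_j(\xi)=z_j$ exist on $B(\xi,2r')$ and map it into $B(\xi,r/2)$.

By Rouch\'e's theorem, all $f$ near $g$ have corresponding branches $\tilde\phi$ and $\tilde\psi_j$ with the following properties.
\begin{itemize}
\item $\tilde\phi$ maps $\overline B(\xi,r)$ into itself, satisfies $|\tilde\phi'|\le L_1^{-m}$, and has its fixed point in $B(\xi,r'/2)$.
\item $\tilde\psi_j$ maps $\overline B(\xi,r')$ into $\overline B(\xi,r)$ and satisfies $|\tilde\psi_j'|\le C$, with $C$ independent of $f$.
\end{itemize}
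For all $k$ beyond a bound independent of $f$, the map $\tilde\phi^k\circ\tilde\psi_j$ is thus a contraction of $\overline B(\xi,r')$. Its fixed point is a fixed point of $f^{N_j+km}$ with multiplier of modulus at least $L_1^{km}/C$. This exceeds $L^{N_j+km}$ for large $k$. \eop

Maps for which $\Sigma(\xi)$ is finite were studied by Makarov and Smirnov \cite{MS}. For polynomials a short count suffices.

\head{Lemma 4.3} {\it Let $p$ be a polynomial of degree $d\ge2$, and let $\xi$ be a repelling point of exact period $m\ge2$ with $\Sigma(\xi)$ finite. Then $m=2$, $d$ is odd, and $p$ is conjugate to $-T_d$.}

\pf
Put $\Sigma=\Sigma(\xi)$. Every simple preimage of a point of $\Sigma$ lies in $\Sigma$. The multiplicities of the multiple preimages add up to at most $2(d-1)$. Hence $d|\Sigma|\le|\Sigma|+2(d-1)$, that is, $|\Sigma|\le2$. So $\Sigma$ is a cycle of length $2$ and equality holds. This means that all critical points are simple and are mapped into $\Sigma$.

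After a conjugation, $\Sigma=\{-1,1\}$. Comparing zeros and leading coefficients gives
\[
(1-z^2)p'(z)^2=d^2(1-p(z)^2).
\]
Thus $p=\pm T_d$. Since $p(\pm1)=\mp1$, we get $p=-T_d$ with $d$ odd. \eop

\head{Corollary 4.4} {\it Let $p$ be a polynomial of degree $d\ge2$ which is not conjugate to $z^d$ and, if $d$ is odd, not conjugate to $-T_d$. Then there is an $n_0$ such that all $f$ near $p$ satisfy $M_n(f)>d^n$ for every $n\ge n_0$.}

\pf
Apply Lemmas 4.3 and 4.2, with $L=d$, to the cycle given by Theorem 4.1\,(a). \eop

\section{Perturbations of monomials and Chebyshev polynomials}

It remains to examine the two maps excluded in Corollary 4.4. Throughout this section $D=d^n$. The constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $d$, and they may change from line to line.

\head{Proposition 5.1} {\it Let $p(z)=z^d+\sum_{l=2}^da_{d-l}z^{d-l}$ and $\|a\|=\max_k|a_k|$. There are $\delta>0$ and $n_0$, depending only on $d$, such that $M_n(p)>d^n$ whenever $0<\|a\|<\delta$ and $n\ge n_0$.}

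\pf
For small $\|a\|$ and $|\re w|<1$ write
\[
p(e^w)=e^{dw+u(w)},\qquad u(w)=\log\Big(1+\sum_{l=2}^da_{d-l}e^{-lw}\Big).
\]
Then $u$, $u'$ and $u''$ are $O(\|a\|)$. Let $\theta\in\frac{2\pi}{D-1}\Z$. The map
\[
(\varepsilon_j)_{j\in\Z/n}\longmapsto
\Big(\frac{\varepsilon_{j+1}-u(id^j\theta+\varepsilon_j)}{d}\Big)_{j\in\Z/n}
\]
is a contraction of $\{\max_j|\varepsilon_j|\le1/2\}$, and its fixed point satisfies $\varepsilon_j=O(\|a\|)$. With $w_j=id^j\theta+\varepsilon_j$, the points $e^{w_j}$ form an orbit of $p$ that closes up after $n$ steps. Its multiplier is $\lambda=\prod_j(d+u'(w_j))$. Hence
\begin{equation}\tag{5.1}
\log\frac{|\lambda|}D=\sum_{j=0}^{n-1}\psi(d^j\theta)+O(n\|a\|^2),
\qquad \psi(\theta):=-\re\sum_{l=2}^d\frac ld\,a_{d-l}e^{-il\theta}.
\end{equation}

Consider $S(\theta)=\psi(\theta)+\psi(d\theta)+\psi(d^2\theta)$ on the finite group $\frac{2\pi}{d^3-1}\Z/2\pi\Z$. Its frequencies are $\pm ld^j$ with $2\le l\le d$ and $0\le j\le2$. Write residues modulo $d^3-1$ with three digits in base $d$. The residues $ld^j$ are the $3(d-1)$ residues with exactly one non-zero digit, and their negatives have at least two non-zero digits. So all frequencies are distinct and non-zero. Thus $S$ has mean zero and mean square at least $c\|a\|^2$. It follows that $S(\theta^*)\ge c\|a\|$ for some $\theta^*$ in the group.

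Choose $\theta\in\frac{2\pi}{D-1}\Z$ with $|\theta-\theta^*|\le\pi/(D-1)$. Then $\sum_{j<n}|d^j\theta-d^j\theta^*|\le\pi$. Since $\psi$ and $\psi'$ are $O(\|a\|)$, formula (5.1) gives
\[
\log\frac{|\lambda|}D\ge\|a\|\,\big(cn-C-Cn\|a\|\big).
\]
This is positive for small $\|a\|>0$ and large $n$. \eop

For odd $d$ the map $-T_d$ interchanges $1$ and $-1$. This cycle has the large multiplier $d^4$, but it is not fixed by odd iterates. The counterexamples to (C) come from this fact.

\head{Proposition 5.2} {\it Let $d,n\ge3$ be odd and $t=1-\frac12d^{-2n}$. Then
\[
M_n(-tT_d)\le(td)^n\le d^n-\tfrac13\,n\,d^{-n}.
\]}

\pf
For $t\le s\le1$ let $p_s=-sT_d$. Then
\begin{equation}\tag{5.2}
(1-x^2)p_s'(x)^2=d^2(s^2-p_s(x)^2).
\end{equation}
Let $x_0\in[-1,1]$ be a fixed point of $p_s^n$ with multiplier $\lambda$. Put $x_j=p_s^j(x_0)$ and $\delta_j=1-|x_j|$.

If $\cos\frac\pi{2d}<|x|\le1$, then $x$ and $p_s(x)$ have opposite signs. As $n$ is odd, some $x_k$ must therefore satisfy $\delta_k\ge1-\cos\frac\pi{2d}\ge d^{-2}$. Since $|T_d'|\le d^2$ on $[-1,1]$, we have $\delta_{j+1}\le1-s+d^2\delta_j$. With $\kappa=(1-s)/(d^2-1)\le d^{-2n}/16$ this becomes
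\[
\delta_{j+1}+\kappa\le d^2(\delta_j+\kappa).
\]
Each $x_j$ reaches $x_k$ in at most $n-1$ steps, so $\delta_j+\kappa\ge d^{-2n}$. Hence $\delta_j\ge\frac{15}{16}d^{-2n}\ge\frac{15}8(1-s)$ for all $j$. In particular $|x_j|<1$, and
\[
\frac13<\frac7{15}\,s\le\frac{s-|x_j|}{1-|x_j|}\cdot\frac{s+|x_j|}{1+|x_j|}=\frac{s^2-x_j^2}{1-x_j^2}\le s^2 .
\]
Multiplying (5.2) along the orbit gives
\begin{equation}\tag{5.3}
1<\Big(\frac{d^2}3\Big)^n<\lambda^2=d^{2n}\prod_{j=0}^{n-1}\frac{s^2-x_j^2}{1-x_j^2}\le(sd)^{2n}.
\end{equation}

Let $I$ be the set of $s\in[t,1]$ for which all $D$ zeros of $p_s^n(z)-z$ lie in $[-1,1]$. We have $1\in I$, because $p_1^n(x)-x=-T_D(x)-x$ alternates in sign at the points $\cos(k\pi/D)$, $0\le k\le D$. The set $I$ is closed. It is also open in $[t,1]$, since for $s\in I$ the zeros lie in $(-1,1)$ and are simple by (5.3). So $t\in I$, and (5.3) gives the first inequality. The second follows from $(1-y)^n\le1-\frac23ny$, valid for $0\le ny\le\frac23$. \eop

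\head{Proposition 5.3} {\it Let $d\ge3$ be odd. There is an $n_0$ such that all polynomials $p$ of degree $d$ near $-T_d$ satisfy
\[
M_n(p)>d^n\ \text{ for even }n,\qquad
M_n(p)\ge d^n-Cnd^{-n}\ \text{ for odd }n\ge n_0 .
\]}

\pf
Since $M_2(-T_d)\ge d^4$, the first claim follows from Proposition 1.2. Let $n$ be odd, and assume $M_n(p)\le D$. The cycle $\{-1,1\}$ persists, so after a conjugation close to the identity we have $p(\pm1)=\mp1$.

Fix small disjoint discs $\Delta_j$ centred at the critical points $\cos(j\pi/d)$, $1\le j\le d-1$, of $-T_d$. Their closures avoid $0$ and $\pm1$. Let $\Delta$ be their union, and let $e_j\in\{-1,1\}$ be the corresponding critical values of $-T_d$. For $p$ near $-T_d$, the disc $\Delta_j$ contains one critical point $\gamma_j$ of $p$ and two solutions $\alpha_j,\beta_j$ of $p(z)=e_j$, all close to its centre. Put $\eta=\max_j|p(\gamma_j)-e_j|$ and
\[
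U(z):=\frac{(1-z^2)p'(z)^2}{d^2(1-p(z)^2)}
=\prod_{j=1}^{d-1}\frac{(z-\gamma_j)^2}{(z-\alpha_j)(z-\beta_j)} .
\]
For $k=1,2$ we have
\[
\alpha_j^k+\beta_j^k-2\gamma_j^k
=\frac1{2\pi i}\oint_{\partial\Delta_j}z^kp'(z)\Big(\frac1{p(z)-e_j}-\frac1{p(z)-p(\gamma_j)}\Big)dz=O(\eta).
\]
Hence
\begin{equation}\tag{5.4}
U=1+O(\eta)\quad\text{outside }\Delta .
\end{equation}
A fixed point $x_0$ of $p^n$ has odd period, so its orbit $(x_i)$ avoids $\pm1$. Its multiplier $\lambda$ therefore satisfies
\begin{equation}\tag{5.5}
\lambda^2=D^2\prod_{i=0}^{n-1}U(x_i).
\end{equation}
Moreover $U(\pm1)=-p'(\pm1)/d^2$. By (5.4), the cycle $\{-1,1\}$ has multiplier $\Lambda=d^4(1+O(\eta))$.

We claim that $\eta\le CD^{-2}$. Fix $j$ with $|p(\gamma_j)-e_j|=\eta$. Under $-T_d$ the centre of $\Delta_j$ has two backward orbits of the form $\pm(-1)^k\cos(\theta d^{-k})$, $k\ge1$, with $0<\theta<\pi$. They stay away from the critical points and converge to the repelling cycle $\{-1,1\}$. Let the discs be small enough and let $p$ be near $-T_d$. Following these orbits, we obtain branches $\phi_{k,e}$ of $p^{-k}$ on $\overline{\Delta_j}$, for $k\ge1$ and $e=\pm1$. They take values outside $\Delta$ and satisfy $p\circ\phi_{k+1,e}=\phi_{k,-e}$. Koenigs linearization at the cycle, which depends continuously on $p$, gives
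\[
|\phi_{k,e}-e|\le C|\Lambda|^{-k/2}\le Cd^{-2k}e^{Ck\eta}.
\]

On $\partial\Delta_j$ we have $|p-e_j|\ge c$. For large $n$, Rouch\'e's theorem therefore yields $x_0\in\Delta_j$ with $p(x_0)=\phi_{n-1,e_j}(x_0)$. This is a fixed point of $p^n$. The points $x_1,\dots,x_{n-1}$ of its orbit lie outside $\Delta$, and
\[
|x_1-e_j|\le CD^{-2}e^{Cn\eta}.
\]
From (5.4), (5.5) and $M_n(p)\le D$ we get $|U(x_0)|\le e^{Cn\eta}$. On $\Delta_j$, the quantity $|p'|^2$ is comparable to $|p-p(\gamma_j)|$, and $|1-p(z)^2|$ is comparable to $|p(z)-e_j|$. Thus
\[
|U(x_0)|\ge c\,\frac{|x_1-p(\gamma_j)|}{|x_1-e_j|}\ge c\Big(\frac{\eta}{|x_1-e_j|}-1\Big).
\]
Together these estimates give $\eta\le CD^{-2}e^{Cn\eta}$. We may assume that $p$ is so near $-T_d$ that $C\eta\le\log d$. Then $\eta\le C/D$, so $n\eta$ is bounded, and the claim follows.

Finally, $p$ has a fixed point near $0$, hence outside $\Delta$. By (5.4) and (5.5), its multiplier under $p^n$ has modulus at least $D(1-CD^{-2})^n\ge D-Cn/D$. \eop

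\section{Islands and directed graphs}

A \emph{simple island} of $f$ over a domain $W$ is a domain that $f$ maps conformally onto $W$.

\head{Theorem 6.1} (Ahlfors; see \cite{B00}) {\it Fix five Jordan domains with pairwise disjoint closures. The meromorphic functions on a given domain which have no simple island over any of the five form a normal family.}

\medskip
The next proof records islands in a directed graph and looks for short cycles, as in Bergweiler \cite{B00,B05} and Wendt \cite[Section 3]{Wendt}. For a fixed domain, Chang \cite{Chang} has a stronger result. We need domains that vary, and include the argument.

\head{Lemma 6.2} {\it Let $f_k$ be holomorphic functions whose domains contain any given compact subset of the domain $\Omega$ for large $k$. Suppose that $M_{n_k}(f_k)\le2^{n_k}$ with $n_k\ge2$. Then a subsequence has one of the following properties.
\begin{itemize}
\item[\rm(i)] It converges locally uniformly in $\Omega$ to a holomorphic function or to $\infty$.
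\item[\rm(ii)] It tends to $\infty$ locally uniformly in $\Omega\setminus F$, where $F\subseteq\Omega$ is finite and non-empty, and none of its subsequences is normal at any point of $F$.
\end{itemize}}

\pf
Call a point \emph{irregular} if no subsequence is normal there. By Marty's criterion, a point at which the sequence is not normal becomes irregular after we pass to a suitable subsequence. We repeat this step as long as possible.

Suppose that we obtain $26$ irregular points $x_1,\dots,x_{26}$. Choose $\delta>0$ such that the discs $\overline B(x_i,\delta)$ are disjoint and lie in $\Omega$. Draw an arrow $i\to j$ if $f_k$ has a simple island in $B(x_i,\delta/4)$ over $B(x_j,\delta)$. By Theorem 6.1, for large $k$ at most four of the possible arrows leaving each vertex are missing.

A missing arrow between two distinct vertices lies in $24$ triples of vertices, and $26\cdot4\cdot24<\binom{26}3$. So some triple carries all six arrows, and the graph has closed walks of every length $n\ge2$.

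The inverse branch belonging to $i\to j$ maps $B(x_j,\delta)$ into $B(x_i,\delta/4)$. By Cauchy's estimate its derivative has modulus at most $1/3$ on $\overline B(x_j,\delta/4)$. Composing these branches along a closed walk of length $n_k$ gives a contraction of a closed disc. Its fixed point shows that $M_{n_k}(f_k)\ge3^{n_k}$, a contradiction.

Hence the process stops, and a subsequence converges locally uniformly outside a finite set $F$ of irregular points. If $F$ is empty, (i) holds. Otherwise the limit is $\infty$ by the maximum principle, and (ii) holds. \eop

\section{The main results}

\head{Theorem 7.1} {\it Let $p$ be a polynomial of degree at least $2$ and let $n\ge2$. Then $M_n(p)\ge2^n$. For $n\ge3$, equality holds only if $p$ is conjugate to $z^2$.}

\pf
The case $n=2$ is \cite[Theorem 3]{B10}. For $n\ge3$ normalize $p$. Apply Proposition 2.2 in degree $2$, Proposition 2.3 in degree $3$, and Corollary 3.3 in all higher degrees. \eop

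For fixed $n$, the following theorem is a consequence of Theorem 7.1 and \cite[Theorem 2]{B10}. Our proof rescales to an entire function, as is done there, and uses Lemma 4.2 to let $n$ vary.

\head{Theorem 7.2} {\it Let $\Omega\subseteq\C$ be a domain and $1\le K<2$. Let $\mathcal F$ be the family of all holomorphic $f:\Omega\to\C$ such that $M_n(f)\le K^n$ for some $n=n(f)\ge2$. Then $\mathcal F$ is normal.}

\pf
Assume that $\mathcal F$ is not normal. Then it contains a sequence $(f_k)$ as in Lemma 6.2\,(ii). Take $x\in F$ and a closed disc around $x$ in $\Omega$ containing no other point of $F$.

If $f_k(z)-z$ had no zero in this disc for infinitely many $k$, the minimum principle would make these $f_k$ tend to $\infty$ on the whole disc. This is excluded. So for large $k$ there are fixed points $\xi_k$ of $f_k$ in the disc, and $\xi_k\to x$. By Proposition 1.2\,(b), $|f_k'(\xi_k)|\le K$.

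The continuous function
\[
r\mapsto\frac1r\max_{|z|=r}|f_k(\xi_k+z)-\xi_k|
\]
has a limit less than $2$ as $r\to0$. For each fixed small $r>0$ its value tends to $\infty$ with $k$. Hence it takes the value $2$ at some $r_k$ with $r_k\to0$. The functions
\[
g_k(z):=\frac{f_k(\xi_k+r_kz)-\xi_k}{r_k}
\]
are conjugate to the $f_k$, their domains exhaust $\C$, and they are bounded by $2$ on the unit disc. By Lemma 6.2, a subsequence converges locally uniformly to an entire function $g$. We have
\[
g(0)=0,\qquad |g'(0)|\le K<2=\max_{|z|=1}|g(z)|,
\]
so $g$ is not affine.

We claim that all $f$ near $g$ satisfy $M_n(f)>K^n$ for every $n\ge2$. This contradicts $g_k\to g$. For each single $n$ we have $M_n(g)\ge2^n$, by Theorem 7.1 or Theorem 4.1\,(b). By Proposition 1.2\,(c) it therefore suffices to prove the claim for large $n$. There are two cases.
\begin{enumerate}
\item $g$ is a polynomial.

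By Theorem 7.1, $g^3$ has a fixed point $\xi$ with multiplier of modulus at least $8$. Its exact period is $1$ or $3$. In the second case $\Sigma(\xi)$ is infinite by Lemma 4.3.

\item $g$ is transcendental.

By Theorem 4.1\,(b), $g^3$ has infinitely many fixed points with multiplier of modulus at least $8$. Choose such a point $\xi$ which is not an exceptional value of $g$. Then $\Sigma(\xi)$ is infinite.
\end{enumerate}
In both cases Lemma 4.2 with $L=K$ proves the claim. \eop

\head{Theorem 7.3} {\it
\begin{itemize}
\item[\rm(a)] If $d,n\ge3$ are odd, then $m(d,n)\le d^n-\frac13nd^{-n}$. So Conjecture {\rm(C)} is false for every such pair.
\item[\rm(b)] For each $d\ge2$ there are $n_0$ and $C$ with the following properties for all $n\ge n_0$. If $dn$ is even, then $m(d,n)=d^n$, and only the conjugates of $z^d$ attain this value. If $dn$ is odd, then
\[
d^n-Cnd^{-n}\le m(d,n)\le d^n-\tfrac13nd^{-n}.
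\]
\item[\rm(c)] For $d\in\{2,3\}$ and every $n\ge2$, we have $m(d,n)=d^n$ if and only if $dn$ is even.
\end{itemize}}

\pf
Part (a) is Proposition 5.2. Part (c) follows from (a), Theorem 7.1 and Proposition 2.3.

For (b), Corollary 3.4 reduces the problem to normalized polynomials in a compact set $\mathcal K$. Each $p_0\in\mathcal K$ has a neighbourhood on which one of the following holds for all large $n$.
\begin{enumerate}
\item If $p_0(z)=z^d$, then $M_n(p)>d^n$ for $p\ne p_0$, by Proposition 5.1.
\item If $d$ is odd and $p_0$ is conjugate to $-T_d$, then $M_n(p)>d^n$ for even $n$ and $M_n(p)\ge d^n-Cnd^{-n}$ for odd $n$, by Proposition 5.3.
\item In all other cases $M_n(p)>d^n$, by Corollary 4.4.
\end{enumerate}
Here we use that $z^d$ is the only normalized polynomial in its conjugacy class. Finitely many of these neighbourhoods cover $\mathcal K$. Together with (a) and $M_n(z^d)=d^n$, this proves (b). \eop

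\head{Remarks 7.4}
\begin{itemize}
\item[(i)] Theorem 7.2 fails for $K=2$, as the family $\{az^2:a\ne0\}$ on the unit disc shows. This example is from \cite{B10}.
\item[(ii)] An explicit counterexample to (C) is $p(z)=\frac{1457}{1458}(3z-4z^3)$. All $27$ fixed points of $p^3$ have multipliers of modulus less than $27$.
\item[(iii)] The neighbourhoods in the second case of the last proof can be taken arbitrarily small. So for fixed odd $d$, all counterexamples to (C) tend to $-T_d$, up to conjugacy, as $n\to\infty$.
\item[(iv)] The number $n_0$ in Theorem 7.3\,(b) comes from compactness, and the proof gives no value for it. For $d\ge4$ we have not decided whether $m(d,n)=d^n$ also holds for the finitely many $n$ with $2\le n<n_0$ and $dn$ even.
\end{itemize}

\end{document}
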